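\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bb}{\bar\beta}
\newcommand{\bp}{\bar\phi}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of the Clausius-Mossotti formula for random
  perfectly conducting inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Identical perfectly conducting balls are placed at random in a
  bounded, inhomogeneous conductor. Almog proved that the expected
  temperature is close in $H^1$ to the solution of the
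  Clausius-Mossotti effective problem, with an error of the order of
  the volume fraction to the power $5/4$. We derive this theorem from
  one explicit vector identity and two energy inequalities. Green's
  function, the two-inclusion problem and clusters of inclusions play
  no role. The proof requires only the two-point marginal density to be
  bounded.
\end{abstract}

\section{Introduction}

Let $N\geq2$ perfectly conducting balls $B_n=B(\eta_n,\epsilon)$ lie in
a body $\Omega\subset\R^3$ of conductivity $a$, and let
$D=\bigcup_{n=1}^NB_n$. If the boundary is held at temperature $f$, the
steady temperature $\phi$ satisfies
\begin{equation}
  \label{eq:problem}
  \begin{cases}
    \Div(a\nabla\phi)=0 & \text{in }\Omega\setminus\overline D\,,\\
    \phi=f & \text{on }\partial\Omega\,,\\
    \phi\text{ is constant in }B_n\,, & 1\leq n\leq N\,,\\
    \int_{\partial B_n}a\frac{\partial\phi}{\partial\nu}\,ds=0\,,
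      & 1\leq n\leq N\,.
  \end{cases}
\end{equation}
Here, for some $0<\alpha<1$, the domain $\Omega$ is bounded and of class
$C^{2,\alpha}$, $a\in C^{1,\alpha}(\overline\Omega)$ is strictly
positive, and $f\in C^{2,\alpha}(\partial\Omega)$.

The centers have a symmetric joint probability density
$f_N(\eta_1,\ldots,\eta_N)$, which vanishes unless the balls are
disjoint and contained in $\Omega$. We write $f_k$ for the density of
$(\eta_1,\ldots,\eta_k)$, and $\Pb$ and $\Eb$ for probability and
expectation. The global and the local volume fractions are
\begin{equation}
  \label{eq:beta}
  \bb=\frac{4\pi}{3}\frac{N\epsilon^3}{|\Omega|}\leq1\,,\qquad
  \beta(x)=N\int_{B(x,\epsilon)\cap\Omega}f_1(\eta)\,d\eta
  =\Eb\big(\one_D(x)\big)\,.
\end{equation}
Our standing assumption is that, for a fixed $C_0>0$,
\begin{equation}
  \label{eq:hyp}
  \|f_2\|_{L^\infty(\Omega^2)}\leq C_0^2\,,\qquad \epsilon\leq C_0\bb\,.
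\end{equation}
The letter $C$ stands for constants that depend only on $\Omega$, $a$,
$f$ and $C_0$. Integration of $f_2$ gives $f_1\leq C$, and hence
$0\leq\beta\leq C\bb$.

\begin{theorem}
  \label{thm:main}
  Assume \eqref{eq:hyp}. Let $\phi$ be the weak solution of
  \eqref{eq:problem}, and $\phi_e$ that of
  \begin{equation}
    \label{eq:effective}
    \begin{cases}
      \Div\big(a(1+3\beta)\nabla\phi_e\big)=0 & \text{in }\Omega\,,\\
      \phi_e=f & \text{on }\partial\Omega\,.
    \end{cases}
  \end{equation}
  Then
  \begin{equation}
    \label{eq:main}
    \|\Eb(\phi)-\phi_e\|_{H^1(\Omega)}\leq C\bb^{3/2}\ln N\,.
  \end{equation}
  In particular, if $\bb\leq C_0/\ln^4\epsilon^{-1}$, then
  \begin{equation}
    \label{eq:almog}
    \|\Eb(\phi)-\phi_e\|_{H^1(\Omega)}\leq C\bb^{5/4}\,.
  \end{equation}
\end{theorem}

Estimate \eqref{eq:almog} is due to Almog \cite[Theorem 1]{al16}, who had
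treated inclusions of finite conductivity in \cite{al13,al14}. It is
proved in \cite{al16} in the same regime,
$\epsilon/C_0<\bb\leq C_0/\ln^4\epsilon^{-1}$ with $\epsilon\to0$, under
the stronger hypothesis that $\|f_k\|_\infty\leq C_0^k$ for all
$k\leq\bb^{-1/2}$. That proof expands $\phi$ in one- and two-inclusion
solutions, bounds them by means of Green's function, and estimates the
remainder on clusters of every size. The high order marginals serve to
make large clusters improbable.

Short proofs of related results have appeared since. G\'erard-Varet
\cite{gv19} considers perfect conductors in a homogeneous whole space,
separated by a fixed fraction of their radius, and identifies the weak
limit points of the solutions up to $o(\bb)$. For the Stokes analogue,
G\'erard-Varet and H\"ofer \cite{gvh20} allow milder separation and
estimate the gradients of the limit points in $L^p$ for some $p<2$.
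Duerinckx and Gloria obtain sharp estimates on the homogenized
coefficient of a stationary ergodic medium, for rigid particles in a
fluid \cite{dg20} and for finite conductivity \cite{dg23}. These results
do not cover Theorem \ref{thm:main}, which concerns the $H^1$ norm, at
finite $N$ and up to the boundary, with neither stationarity nor a
minimal gap.

We borrow several ideas from this literature. The inclusions are replaced
by a polarization supported in $D$, as in \cite{gv19,gvh20}. Each
inclusion is studied in a cell determined by its nearest neighbor, as in
\cite{dg20,dg23}. In that cell we use the coated sphere fields of Hashin
and Shtrikman \cite{hs62}, and we bound the error by pairing a potential
with a solenoidal field, after Prager and Synge \cite{ps47}. The gain of
a factor $\bb^{1/2}$ by duality comes from G\'erard-Varet and Mecherbet
\cite{gvm20} and from \cite{gvh20}. Replacing a minimal gap by
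statistical control of the gaps goes back to Zhikov, see \cite{gvg21}.

Two observations make the proof short. First, the identity
\eqref{eq:identity} below is exact however thin the coating is. Isolated
inclusions, nearly touching ones and those close to $\partial\Omega$ are
therefore all covered by the same computation. This gives an
approximation of $\phi$ whose error $u$ is typically of size $\bb$ in
$H^1$, up to a logarithm, which is not yet enough. Second, only $\Eb(u)$
matters, so it suffices to test $u$ against a \emph{deterministic}
function. The pairing involves only the energy of that function near the
inclusions, and on average this is a fraction $C\bb$ of its total energy.
The duality gain, obtained in \cite{gvh20} for test functions with bounded
gradient, thus holds for all test functions in $H^1_0$. No two-inclusion
correction is then needed.

Section \ref{sec:prelim} sets up the approximation. Section
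\ref{sec:single} contains the computation for one inclusion, and
\S\,\ref{sec:neighbors} bounds the probability that it has a close
neighbor. We estimate $\Eb(u)$ in \S\,\ref{sec:error} and deduce Theorem
\ref{thm:main} in \S\,\ref{sec:effective}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The weak formulation}

For vector fields in $L^2(\Omega)$ put
\[
  \langle F,G\rangle=\int_\Omega a\,F\cdot G\,dx\,,\qquad
  \|F\|=\langle F,F\rangle^{1/2}\,.
\]
This norm is equivalent to the $L^2$ norm. Functions in $H^1_0$ of an
open set are extended by zero. Let $\bp$ solve $\Div(a\nabla\bp)=0$ in
$\Omega$ with $\bp=f$ on $\partial\Omega$, so that
\begin{equation}
  \label{eq:background}
  \langle\nabla\bp,\nabla h\rangle=0\quad\forall h\in H^1_0(\Omega)\,.
\end{equation}
By Schauder theory \cite[Theorem 6.14]{gt},
$\bp\in C^{2,\alpha}(\overline\Omega)$. Set
\begin{align*}
  X&=\{w\in\bp+H^1_0(\Omega)\,|\,\nabla w=0\text{ in }D\}\,,\\
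  V&=\{h\in H^1_0(\Omega)\,|\,\nabla h=0\text{ in }D\}\,.
\end{align*}
Almost surely the closed balls touch neither each other nor
$\partial\Omega$, and we consider only such configurations. Then
$X\neq\emptyset$. The weak solution of \eqref{eq:problem} is the
minimizer of $\|\nabla w\|$ over $X$, that is, the unique $\phi\in X$ for
which
\begin{equation}
  \label{eq:weak}
  \langle\nabla\phi,\nabla h\rangle=0\quad\forall h\in V\,.
\end{equation}

\subsection{An approximate solution}

Using the Riesz representation theorem, define
$\psi\in\bp+H^1_0(\Omega)$ by
\begin{equation}
  \label{eq:psi}
  \langle\nabla\psi,\nabla h\rangle
  =-3\langle\one_D\nabla\bp,\nabla h\rangle
  \quad\forall h\in H^1_0(\Omega)\,,
\end{equation}
and let
\[
  u=\phi-\psi\in H^1_0(\Omega)\,.
\]
The right side of \eqref{eq:psi} vanishes when $h\in V$. Together with
\eqref{eq:weak} this gives
\begin{equation}
  \label{eq:orth}
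  \langle\nabla u,\nabla h\rangle=0\quad\forall h\in V\,.
\end{equation}

\section{Single inclusion}
\label{sec:single}

Fix a ball $B(\eta,R)\subset\Omega$ with $R>\epsilon$. It consists of the
inclusion $B=B(\eta,\epsilon)$ and the coating $S=B(\eta,R)\setminus B$.
Write $y=x-\eta$ and $r=|y|$, and set
\[
  \theta=\frac{|B|}{|S|}=\frac{\epsilon^3}{R^3-\epsilon^3}\,,\qquad
  \chi(x)=
  \begin{cases}
    1 & \text{in }B\,,\\
    \theta\,(R^3/r^3-1) & \text{in }S\,,\\
    0 & \text{elsewhere}\,.
  \end{cases}
\]
The function $\chi$ is radial and Lipschitz, and
\begin{equation}
  \label{eq:chi}
  0\leq\chi\leq\frac{\epsilon^3}{r^3}\,,\qquad
  y\cdot\nabla\chi=-r|\nabla\chi|=-3(\chi+\theta)\qquad\text{in }S\,.
\end{equation}
Let
\begin{equation}
  \label{eq:v}
  v=\chi\,\big(\bp-\bp(\eta)\big)\in H^1_0(B(\eta,R))\,,
\end{equation}
so that $\bp-v$ is constant in $B$.

\begin{lemma}
  \label{lem:single}
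  For every $h\in H^1_0(\Omega)$,
  \[
    \big|\langle3\,\one_B\nabla\bp-\nabla v,\nabla h\rangle\big|
    \leq C\epsilon^{3/2}(\theta+\epsilon^2)^{1/2}\,
    \|\nabla h\|_{L^2(B(\eta,R))}\,.
  \]
\end{lemma}
\begin{proof}
  Let $e=\nabla\bp(\eta)$, and consider the bounded field
  \[
    \sigma=\curl(\chi\,e\times y)
    =(2\chi+y\cdot\nabla\chi)\,e-(e\cdot\nabla\chi)\,y\,.
  \]
  Since $\nabla\chi$ is parallel to $y$, we have
  $\nabla(\chi\,e\cdot y)=\chi e+(e\cdot\nabla\chi)\,y$. Adding the two
  formulas and using \eqref{eq:chi} we find
  \begin{equation}
    \label{eq:identity}
    \nabla(\chi\,e\cdot y)+\sigma=(3\chi+y\cdot\nabla\chi)\,e
    =3(\one_B-\theta\,\one_S)\,e\,.
  \end{equation}
  As $\sigma$ is the curl of a Lipschitz field,
  $\int_\Omega\sigma\cdot\nabla h\,dx=0$. The pairing in the lemma is
  therefore equal to $\langle F,\nabla h\rangle$, where
  \[
    F=3\,\one_B\nabla\bp-\nabla v-\frac{a(\eta)}{a}\,\sigma
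  \]
  vanishes outside $B(\eta,R)$. With $q=\bp-\bp(\eta)-e\cdot y$,
  identity \eqref{eq:identity} turns this into
  \[
    F=3\theta\,\one_S\,e+3\,\one_B\nabla q-\nabla(\chi q)
    +\Big(1-\frac{a(\eta)}{a}\Big)\sigma\,.
  \]
  In $B(\eta,R)$ we have $|q|\leq Cr^2$, $|\nabla q|\leq Cr$ and
  $|1-a(\eta)/a|\leq Cr$. Each of the last three terms is thus bounded by
  $Cr(\chi+r|\nabla\chi|)$. By \eqref{eq:chi}, and since
  $r\leq\diam\Omega$, it follows that $|F|\leq C(\theta\,\one_S+r\chi)$.
  Hence
  \[
    \|F\|^2\leq C\Big(\theta^2|S|+\int_0^\epsilon r^4\,dr
    +\epsilon^6\int_\epsilon^\infty\frac{dr}{r^2}\Big)
    \leq C\epsilon^3(\theta+\epsilon^2)\,,
  \]
  and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\section{Neighboring inclusions}
\label{sec:neighbors}

We coat the $n$th inclusion by setting
\[
  R_n=\min\Big\{d(\eta_n,\partial\Omega),\
  \frac12\min_{m\neq n}|\eta_m-\eta_n|\Big\}>\epsilon\,,\qquad
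  \theta_n=\frac{\epsilon^3}{R_n^3-\epsilon^3}\,.
\]
The balls $B(\eta_n,R_n)$ are disjoint and contained in $\Omega$. By
symmetry, the pairs $(\eta_n,\theta_n)$ all have the same law.

\begin{lemma}
  \label{lem:tail}
  We have
  \begin{align}
    \label{eq:tail}
    \Pb(\theta_1>t)&\leq C\bb/t &&\forall t>0\,,\\
    \label{eq:localtail}
    \Pb\big(\theta_1>t,\ |\eta_1-x|<2\epsilon\big)&\leq C\epsilon^3/t
    &&\forall t\geq1,\ x\in\Omega\,.
  \end{align}
\end{lemma}
\begin{proof}
  If $\theta_1>t$, then $R_1^3<\epsilon^3(1+1/t)$, and so one of the
  following holds:
  \begin{enumerate}
  \item[(i)] $8\epsilon^3<|\eta_m-\eta_1|^3<8\epsilon^3(1+1/t)$ for some
    $m\neq1$;
  \item[(ii)] $\epsilon<d(\eta_1,\partial\Omega)<\epsilon+\epsilon/t$.
  \end{enumerate}
  In case (i), $\eta_m$ lies in a shell of volume $32\pi\epsilon^3/(3t)$
  around $\eta_1$. Since $f_2$ is bounded, the probability that (i)
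  holds with $\eta_1$ in a given set $U$ is at most
  $CN\epsilon^3|U|/t\leq C\bb|U|/t$.

  In case (ii), $\eta_1=p+s\nu(p)$, where $p$ is a nearest point of
  $\partial\Omega$, $\nu$ is the inward unit normal, and
  $\epsilon<s<\epsilon+\epsilon/t$. The map $(p,s)\mapsto p+s\nu(p)$ is
  $C^1$, with bounded Jacobian on $\partial\Omega\times[0,\diam\Omega]$.
  Since $f_1$ is bounded, the probability that (ii) holds with $p$ in a
  given set $\Sigma\subset\partial\Omega$ of area $|\Sigma|$ is at most
  $C\epsilon|\Sigma|/t$.

  For \eqref{eq:tail} take $U=\Omega$ and $\Sigma=\partial\Omega$, and
  recall that $\epsilon\leq C_0\bb$. In \eqref{eq:localtail} we have
  $s<2\epsilon$, so we may take $U=B(x,2\epsilon)$ and
  $\Sigma=\partial\Omega\cap B(x,4\epsilon)$, for which
  $|\Sigma|\leq C\epsilon^2$.
\end{proof}

\section{Error estimates}
\label{sec:error}

The next two lemmas hold for each configuration separately. The first
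bounds the energy of $u$.

\begin{lemma}
  \label{lem:energy}
  We have
  \[
    \|\nabla u\|^2\leq C\epsilon^3\sum_{n=1}^N(\theta_n+\epsilon^2)\,.
  \]
\end{lemma}
\begin{proof}
  Let $v_n$ be the function \eqref{eq:v} for the ball $B(\eta_n,R_n)$.
  These balls being disjoint, $w=\bp-\sum_nv_n$ belongs to $X$, and so
  $\phi-w\in V$. Using first \eqref{eq:orth}, and then
  \eqref{eq:background} and \eqref{eq:psi}, we get
  \[
    \|\nabla u\|^2=\langle\nabla w-\nabla\psi,\nabla u\rangle
    =\sum_{n=1}^N\langle3\,\one_{B_n}\nabla\bp-\nabla v_n,\nabla u\rangle\,.
  \]
  By Lemma \ref{lem:single}, the Cauchy-Schwarz inequality and
  disjointness, the sum is at most
  $C\epsilon^{3/2}\big[\sum_n(\theta_n+\epsilon^2)\big]^{1/2}\|\nabla u\|$.
\end{proof}

The second shows that $u$ feels a test function only near the inclusions.

\begin{lemma}
  \label{lem:dual}
  For every $h\in H^1_0(\Omega)$,
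  \[
    |\langle\nabla u,\nabla h\rangle|\leq
    C\|\nabla u\|\Big(\int_\Omega W|\nabla h|^2\,dx\Big)^{1/2},
    \quad\text{where}\quad
    W=\sum_{n=1}^N(1+\theta_n)\one_{B(\eta_n,2\epsilon)}\,.
  \]
\end{lemma}
\begin{proof}
  Let $g_n=\min(R_n-\epsilon,\epsilon)$. If $R_n\leq2\epsilon$, then
  $R_n^3-\epsilon^3\leq7\epsilon^2g_n$. Hence in all cases
  $\epsilon/g_n\leq1+7\theta_n$. Let $\zeta_n$ equal $1$ in $B_n$, vanish
  outside $B(\eta_n,\epsilon+g_n)$, and interpolate linearly in
  $|x-\eta_n|$. Let $h_n$ be $h$ minus its mean over
  $B(\eta_n,2\epsilon)$. Then $\zeta_nh_n\in H^1_0(B(\eta_n,R_n))$ and
  $h-\sum_n\zeta_nh_n\in V$. By \eqref{eq:orth} and disjointness,
  \begin{equation}
    \label{eq:localize}
    |\langle\nabla u,\nabla h\rangle|\leq
    \|\nabla u\|\Big(\sum_{n=1}^N\|\nabla(\zeta_nh_n)\|^2\Big)^{1/2}.
  \end{equation}
  Put $I_n=\int_{B(\eta_n,2\epsilon)}|\nabla h|^2\,dx$. Poincar\'e's
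  inequality reads
  $\int_{B(\eta_n,2\epsilon)}h_n^2\,dx\leq C\epsilon^2I_n$. For
  $\epsilon\leq r\leq2\epsilon$ the divergence theorem then gives
  \[
    \int_{\partial B(\eta_n,r)}h_n^2\,ds
    =\frac1r\int_{B(\eta_n,r)}
    \big[3h_n^2+2h_n\,(x-\eta_n)\cdot\nabla h\big]\,dx
    \leq C\epsilon I_n\,.
  \]
  Consequently,
  \[
    \|\nabla(\zeta_nh_n)\|^2\leq CI_n+\frac{C}{g_n^2}
    \int_\epsilon^{\epsilon+g_n}\!\!\int_{\partial B(\eta_n,r)}h_n^2\,ds\,dr
    \leq C\Big(1+\frac{\epsilon}{g_n}\Big)I_n\leq C(1+\theta_n)I_n\,,
  \]
  which we insert into \eqref{eq:localize}.
\end{proof}

It remains to average over the configurations.

\begin{proposition}
  \label{prop:mean}
  Under \eqref{eq:hyp}, $\Eb\big(\|\nabla u\|\big)<\infty$ and
  \[
    \|\nabla\Eb(u)\|\leq C\bb^{3/2}\ln N\,.
  \]
\end{proposition}
\begin{proof}
  The tail in \eqref{eq:tail} just fails to be integrable, so we truncate
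  it. Let $M=\max_n\theta_n^{1/2}$, and let $A$ be the event
  $\{M\leq N\}$.

  \medskip\noindent{\em Step 1: The complement of $A$.}
  On $A^c$, Lemma \ref{lem:energy} gives $\|\nabla u\|\leq C\bb^{1/2}M$.
  By \eqref{eq:tail}, $\Pb(M>s)\leq CN\bb/s^2$. Therefore
  \begin{equation}
    \label{eq:bad}
    \Eb\big(\one_{A^c}\|\nabla u\|\big)\leq
    C\bb^{1/2}\Big[N\,\Pb(M>N)+\int_N^\infty\Pb(M>s)\,ds\Big]
    \leq C\bb^{3/2}\,.
  \end{equation}

  \medskip\noindent{\em Step 2: Averages over $A$.}
  Note that $1/N\leq C\epsilon^3/\bb\leq C\bb$ by \eqref{eq:hyp}. From
  \eqref{eq:tail} we thus get
  \[
    \Eb(\one_A\theta_1)\leq\frac1N+\int_{1/N}^{N^2}\Pb(\theta_1>t)\,dt
    \leq C\bb\ln N\,.
  \]
  Since also $\epsilon^2\leq C\bb$, Lemma \ref{lem:energy} yields
  \begin{equation}
    \label{eq:good}
    \Eb\big(\one_A\|\nabla u\|^2\big)\leq C\bb^2\ln N\,.
  \end{equation}
  Likewise, by \eqref{eq:localtail} and the bound on $f_1$, for every
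  $x\in\Omega$,
  \begin{equation}
    \label{eq:weight}
    \Eb\big(\one_AW(x)\big)\leq
    N\Big[2\,\Pb(|\eta_1-x|<2\epsilon)
    +\int_1^{N^2}\frac{C\epsilon^3}{t}\,dt\Big]\leq C\bb\ln N\,.
  \end{equation}

  \medskip\noindent{\em Step 3: Duality.}
  By \eqref{eq:bad} and \eqref{eq:good}, $\|\nabla u\|$ is integrable.
  Take $h=\Eb(u)\in H^1_0(\Omega)$, which does not depend on the
  configuration. Lemma \ref{lem:dual}, the Cauchy-Schwarz inequality and
  Fubini's theorem give
  \begin{align*}
    \|\nabla h\|^2&=\Eb\big(\langle\nabla u,\nabla h\rangle\big)\\
    &\leq C\Big[\Eb\big(\one_A\|\nabla u\|^2\big)
      \int_\Omega\Eb(\one_AW)\,|\nabla h|^2\,dx\Big]^{1/2}
      +\Eb\big(\one_{A^c}\|\nabla u\|\big)\,\|\nabla h\|\,.
  \end{align*}
  By \eqref{eq:bad}--\eqref{eq:weight}, the right side is at most
  $C\bb^{3/2}(\ln N)\|\nabla h\|$.
\end{proof}

\section{Effective medium}
\label{sec:effective}

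Because $\psi-\bp$ depends linearly on $\one_D$, the mean of $\psi$ can
be compared with $\phi_e$ directly.

\begin{lemma}
  \label{lem:effective}
  We have $\|\nabla(\Eb(\psi)-\phi_e)\|\leq C\bb^2$.
\end{lemma}
\begin{proof}
  For every $h\in H^1_0(\Omega)$, the expectation of \eqref{eq:psi} and
  the weak form of \eqref{eq:effective} read, in view of \eqref{eq:beta},
  \[
    \langle\nabla\Eb(\psi),\nabla h\rangle
    =-3\langle\beta\nabla\bp,\nabla h\rangle\,,\qquad
    \langle\nabla\phi_e,\nabla h\rangle
    =-3\langle\beta\nabla\phi_e,\nabla h\rangle\,.
  \]
  Let $z=\phi_e-\bp$. The second equation with $h=z$, together with
  \eqref{eq:background}, gives
  $\langle(1+3\beta)\nabla z,\nabla z\rangle
  =-3\langle\beta\nabla\bp,\nabla z\rangle$. Since
  $0\leq\beta\leq C\bb$, we obtain $\|\nabla z\|\leq C\bb$. Now subtract
  the two equations and take $h=\Eb(\psi)-\phi_e$. This gives
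  $\|\nabla h\|\leq3\|\beta\nabla z\|\leq C\bb^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The function $\Eb(\phi)-\phi_e=\Eb(u)+(\Eb(\psi)-\phi_e)$ belongs to
  $H^1_0(\Omega)$. Proposition \ref{prop:mean}, Lemma
  \ref{lem:effective} and Poincar\'e's inequality give \eqref{eq:main}.
  If $\bb\leq C_0/\ln^4\epsilon^{-1}$, then, as $N\leq C\epsilon^{-3}$,
  \[
    \ln N\leq C+3|\ln\epsilon|\leq C\bb^{-1/4}\,,
  \]
  and \eqref{eq:almog} follows.
\end{proof}

\begin{remark}
  For $\epsilon$ below some $\epsilon_0(\Omega,C_0)$, the regime of
  \cite{al16} forces $N\geq2$ and $\bb\leq1/4$, so the hypotheses of
  \cite{al16} include \eqref{eq:hyp}. For $\epsilon\geq\epsilon_0$ we
  have $N\leq C$ and $\bb\geq1/C$, and \eqref{eq:almog} follows from the
  bound on $f_1$ alone. Indeed, let
  $g=\min_nd(\eta_n,\partial\Omega)-\epsilon$. The competitor
  $(1-d(\cdot,\partial\Omega)/g)_+\,\bp\in X$ shows that
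  $\|\nabla\phi\|\leq Cg^{-1/2}$. Case (ii) of Lemma \ref{lem:tail} gives
  $\Pb(g<s)\leq Cs$, and hence $\Eb\big(\|\nabla\phi\|\big)\leq C$.
\end{remark}

\end{document}
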